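\documentclass[final,5p,times]{elsarticle}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{tikz}
\usetikzlibrary{automata,arrows.meta}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sepw}{\operatorname{sep}}
\newcommand{\nsep}{\operatorname{nsep}}
\newcommand{\rev}[1]{#1^{R}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Reversal Gap for Separating Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nicol's theorem that reversal can make two words
exponentially easier to separate.
For every $N\ge2$ and every length beyond $N^{O(N)}$, we exhibit two binary
words that no deterministic automaton with $N$ states separates, although
$6\log N+12$ states suffice for their reversals.
The earlier proof uses two different diagonalizations over all $N$-state
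automata.
We replace both by one elementary recursion, applied twice, and obtain the
words by an explicit formula.
\end{abstract}

\end{frontmatter}

\section{Introduction}

To separate two words is to find a deterministic finite automaton (DFA) that
accepts exactly one of them.

Goral\v{c}\'{i}k and Koubek~\cite{GoralcikKoubek1986} asked how many states
this requires for words of length $n$.
Upper bounds with exponents $2/5$ and $1/3$ are due to
Robson~\cite{Robson1989} and Chase~\cite{Chase2021}, and a recent preprint of
Bathie~\cite{Bathie2026} reports the exponent $1/4$.
The known lower bounds are logarithmic and come from identities in
transformation semigroups~\cite{BulatovEtAl2017}.

Open Problem~1 of Demaine, Eisenstat, Shallit, and
Wilson~\cite{DemaineEtAl2011} concerns the effect of reversing both words.
Ebrahimnejad~\cite{Ebrahimnejad2018} showed that the number of states can
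change by an arbitrarily large amount.
Nicol~\cite{Nicol2026} then showed that it can fall from more than $N$ to
$O(\log N)$, on words of length $N^{O(N)}$.
We prove Nicol's theorem, at full strength, by a shorter argument.

Nicol builds two auxiliary words by separate diagonalizations over all
$N$-state transition tables.
The first word can be imitated on any two states by a word of a different
type, and the second has an image of minimum size.
Further lemmas handle binary encoding and padding.
Our observation is that one recursion produces both auxiliary words, and that
a single property of it is all we need.
No automata are enumerated and no images are minimized.
We also work with binary words throughout, and we let their lengths differ
until the last step.

Several ingredients come from earlier work.
The test with two delimiters, the pigeonhole step, and the use of a word of
the form $w(cw)^{N!}$ are from~\cite{Nicol2026}.
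The idea of imitating a word on two states at once, in order to show that it
does not shrink an image, goes back to~\cite{Ebrahimnejad2018}.
The recursion is a simple form of the one that Sauer and
Stone~\cite{SauerStone1991} used to reduce image size; see
also~\cite{MargolisPinVolkov2004}.
The final padding is the device of Theorem~1 of~\cite{DemaineEtAl2011}.
Our proof does not assume any result from these papers.

Section~2 states the theorem and recalls its consequence for nondeterministic
separation, and Section~3 contains the proof.
Throughout, $\sepw(u,v)$ is the least number of states of a complete DFA
separating $u$ and $v$, the reversal of $u$ is $\rev u$, and $\log$ means
$\log_2$.

\section{Reversal and nondeterministic separation}

The following is Theorem~7 of~\cite{Nicol2026}, with its $O(\log N)$ bound
made explicit.

\begin{theorem}
\label{thm:gap}
For some absolute constant $c_0>0$, the following holds.
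Whenever $N\ge2$ and $L\ge N^{c_0N}$ are integers, there are distinct binary
words $u,v$ of length $L$ with
\[
\sepw(u,v)>N,
\qquad
\sepw(\rev u,\rev v)\le6\log N+12.
\]
\end{theorem}

Let $\nsep(u,v)$ be the least number of states of a nondeterministic automaton
that accepts $u$ and rejects $v$.
Demaine et al.~\cite{DemaineEtAl2011} proved that
$\nsep(u,v)=\nsep(\rev u,\rev v)$, so the words of Theorem~\ref{thm:gap} have
$\nsep(u,v)=O(\log N)$.
Taking $N$ as large as $L$ permits recovers Nicol's bound for their Open
Problem~3:
\[
\frac{\sepw(u,v)}{\nsep(u,v)}
=\Omega\!\left(\frac{\log L}{(\log\log L)^2}\right).
\]
The subset construction gives $\sepw(u,v)\le2^{\nsep(u,v)}$, so the second
bound in Theorem~\ref{thm:gap} is optimal up to a constant factor.

\section{The construction}

Our words consist of short blocks, each of which passes or fails a test that
is easy to perform from right to left.
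The blocks are grouped into segments.
In one word every segment contains a failing block, while the other word has a
segment in which all blocks pass.
We show that $O(\log N)$ states detect this segment from the right, but $N$
states cannot tell the two words apart from the left.

Fix $N\ge2$.
In a DFA with state set $Q$, write $qx$ for the state reached from $q$ on the
word $x$, and put $Px=\{qx:q\in P\}$ for $P\subseteq Q$.
We say that $x$ \emph{permutes} $P$ if $q\mapsto qx$ is a bijection from $P$
to itself.
In that case, if $|Q|\le N$, then $x^{N!}$ fixes every state of $P$.

\subsection{A recursion on words}

For a nonempty set of words $X=\{x_1,\ldots,x_\ell\}$, listed in lexicographic
order, define
\[
w_0=\varepsilon,
\qquad
w_{j+1}=w_j\,(x_1w_j)(x_2w_j)\cdots(x_\ell w_j),
\]
and put $W(X)=w_N$.
This word is a concatenation of $(\ell+1)^N-1$ members of $X$.

\begin{lemma}[Permuting the image]
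\label{lem:permute}
Let $w=W(X)$.
In every DFA with $|Q|\le N$, the word $xw$ permutes $Qw$ for each $x\in X$.
\end{lemma}

\begin{proof}
Since $w_{j+1}$ ends in $w_j$, we have
$Qw_0\supseteq Qw_1\supseteq\cdots\supseteq Qw_N$.
These $N+1$ sets are nonempty, so $Qw_j=Qw_{j+1}$ for some $j<N$.
Call this set $P$.
Each $x_iw_j$ maps $P$ into $P$, and the product
$(x_1w_j)\cdots(x_\ell w_j)$ maps $P$ onto $Qw_{j+1}=P$.
As $P$ is finite, each $x_iw_j$ permutes $P$.
By induction, $w_m\in w_j(Xw_j)^*$ for all $m\ge j$.
Hence $Qw=P$, and $xw\in(Xw_j)^*$ permutes $P$.
\end{proof}

\subsection{The two words}

Let $k=\lfloor2\log N\rfloor+1$, so that $N^2<2^k\le2N^2$.
We use four \emph{symbols} as abbreviations for binary words:
\[
a=00,\qquad b=01,\qquad \#=10,\qquad @=11.
\]
For $s=s_1\cdots s_k\in\{a,b\}^k$ and $1\le i\le k$, define the \emph{block}
\[
[s,i]=s\,a^{i-1}\#.
\]
The $k$th symbol before its $\#$ is $s_i$.
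The block \emph{passes} if $s_i=a$ and \emph{fails} if $s_i=b$.
Let $A$ be the set of passing blocks and $B$ the set of failing blocks.
Put
\[
\begin{aligned}
z&=W(A),\qquad c=@z,\\
H&=\{\,c\,\beta z\,(\alpha z)^{N!-1}:\alpha\in A,\ \beta\in B\,\},\\
w&=W(H),\qquad w'=w(cw)^{N!}.
\end{aligned}
\]
Thus $c$ is $@$ followed by passing blocks only, while each word of $H$ is $@$
followed by blocks of which exactly one fails.

\begin{lemma}[Reading from the left]
\label{lem:left}
In every DFA with $|Q|\le N$, we have $qw=qw'$ for all $q\in Q$.
\end{lemma}

\begin{proof}
It suffices to show that $cw$ permutes $Qw$, for then $(cw)^{N!}$ fixes each
state $qw$.
Since $cw$ ends in $w$, it maps $Qw$ into itself.
To prove injectivity, take distinct $p,q\in Qw$.

As $2^k>N^2$, there are distinct $s,t\in\{a,b\}^k$ with $pcs=pct$ and
$qcs=qct$.
We may assume that $s_i=a$ and $t_i=b$ for some $i$.
Then $\alpha=[s,i]\in A$ and $\beta=[t,i]\in B$ satisfy
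\[
pc\alpha=pc\beta,
\qquad
qc\alpha=qc\beta.
\]
Let $h=c\,\beta z\,(\alpha z)^{N!-1}\in H$.
The states $pc$ and $qc$ lie in $Qz$, which $\alpha z$ permutes by
Lemma~\ref{lem:permute} with $X=A$.
Hence
\[
ph=pc(\alpha z)^{N!}=pc,
\qquad
qh=qc(\alpha z)^{N!}=qc.
\]
By Lemma~\ref{lem:permute} with $X=H$, the word $hw$ permutes $Qw$.
Therefore $pcw=phw\ne qhw=qcw$.
\end{proof}

\begin{lemma}[Reading from the right]
\label{lem:right}
There is a binary DFA with $3k+9$ states that accepts $\rev{(0^mw')}$ and
rejects $\rev{(0^mw)}$ for every $m\ge0$.
\end{lemma}

\begin{proof}
Run the automaton of Figure~\ref{fig:dfa} on the symbols of a word, from right
to left.
Starting in $r_0$, it reads the symbol $s_i$ of a block $[s,i]$ in state
$r_k$.
It therefore finishes the block in $r_0$ if the block passes, and in $f$ if
it fails.
No block moves it out of $f$.

On a word of $H$, the blocks take $r_0$ to $f$, and then $@$ takes $f$ back to
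$r_0$.
Hence $w\in H^*$ takes $r_0$ to $r_0$.
On $c$, the blocks take $r_0$ to $r_0$, and then $@$ takes $r_0$ to the sink
$g$.
Since $w'$ ends in $cw$, it takes $r_0$ to $g$.

A binary DFA simulates this automaton by storing its state together with at
most one pending bit, and it accepts when the stored state is $g$.
This takes $3(k+3)$ states.
The zeros read last do not change the stored state, because $a=00$ fixes both
$r_0$ and $g$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
[
>=Stealth,
every state/.style={minimum size=8mm, inner sep=1pt},
every edge/.style={draw,->},
initial text={},
scale=.9,
transform shape
]
\node[state, accepting] (g) at (0,0) {$g$};
\node[state, initial above] (r0) at (1.7,0) {$r_0$};
\node[state] (r1) at (3.4,0) {$r_1$};
\node (dots) at (5.0,0) {$\cdots$};
\node[state] (rk) at (6.6,0) {$r_k$};
\node[state] (f) at (4.15,-1.4) {$f$};

\path
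(r0) edge node[above] {$@$} (g)
(r0) edge node[above] {$\#$} (r1)
(r1) edge node[above] {$a,b$} (dots)
(dots) edge node[above] {$a,b$} (rk)
(rk) edge[bend right=38] node[above] {$a$} (r0)
(rk) edge node[below] {$b$} (f)
(f) edge node[below] {$@$} (r0);
\end{tikzpicture}
\caption{The right-to-left automaton, with states $r_0,\ldots,r_k,f,g$.
For $1\le j<k$, both $a$ and $b$ lead from $r_j$ to $r_{j+1}$.
Every transition not drawn is a loop.}
\label{fig:dfa}
\end{figure}

\subsection{Equalizing the lengths}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A block has at most $4k$ bits, and the sets $A$, $B$, and $H$ have $N^{O(1)}$
elements.
The definition of $w'$ applies $W$ twice and uses two exponents that are at
most $N!$.
Each of these four steps multiplies the maximum length by at most $N^{O(N)}$.
Hence there is an absolute constant $c_0$ with $|w'|+N\le N^{c_0N}$ for all
$N\ge2$.

Given $L\ge N^{c_0N}$, put $m=L-|w'|\ge N$ and $d=|w'|-|w|=N!\,|cw|$.
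The words
\[
u=0^{m+d}w,
\qquad
v=0^mw'
\]
both have length $L$.
In a DFA with at most $N$ states, the state reached on $0^m$ lies on a cycle
of $0$-transitions of length at most $N$.
This length divides $d$, so $0^{m+d}$ reaches the same state.
By Lemma~\ref{lem:left}, $u$ and $v$ also end in the same state, and so no
such DFA separates them.
By Lemma~\ref{lem:right}, the words are distinct and
\[
\sepw(\rev u,\rev v)\le3k+9\le6\log N+12.
\qedhere
\]
\end{proof}

\section{Conclusion}

The exponential gap between forward and reversed separation follows from one
recursion, used at two scales.
Applied to blocks, it lets a failing block be inserted into a segment without
changing the action on two given states.
Applied to segments, it turns this agreement on pairs of states into an
identity.

We have not improved the length threshold $N^{O(N)}$, and Nicol's question of
reducing it is still open.
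A threshold of $2^{O(N)}$ would raise the bound for Open Problem~3 to
$\Omega(\log L/\log\log L)$.
A threshold of $2^{o(N)}$ would give a superlogarithmic lower bound for the
separating words problem itself.

\begin{thebibliography}{10}

\bibitem{GoralcikKoubek1986}
P.~Goral\v{c}\'{i}k, V.~Koubek,
On discerning words by automata,
in: ICALP 1986, LNCS 226, Springer, 1986, pp.~116--122.

\bibitem{Robson1989}
J.~M. Robson,
Separating strings with small automata,
Inform. Process. Lett. 30 (1989) 209--214.

\bibitem{Chase2021}
Z.~Chase,
Separating words and trace reconstruction,
in: STOC 2021, ACM, 2021, pp.~21--31.

\bibitem{Bathie2026}
G.~Bathie,
Separating words with $O(n^{1/4+o(1)})$ states,
arXiv:2612.13417 (2026).

\bibitem{BulatovEtAl2017}
A.~A. Bulatov, O.~Karpova, A.~M. Shur, K.~Startsev,
Lower bounds on words separation: are there short identities in
transformation semigroups?,
Electron. J. Combin. 24~(3) (2017) P3.35.

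\bibitem{DemaineEtAl2011}
E.~D. Demaine, S.~Eisenstat, J.~Shallit, D.~A. Wilson,
Remarks on separating words,
in: DCFS 2011, LNCS 6808, Springer, 2011, pp.~147--157.

\bibitem{Ebrahimnejad2018}
F.~Ebrahimnejad,
On the gap between separating words and separating their reversals,
Theoret. Comput. Sci. 711 (2018) 79--91.

\bibitem{Nicol2026}
J.~W. Nicol,
Further remarks on separating words,
arXiv:2608.30928 (2026).

\bibitem{SauerStone1991}
N.~Sauer, M.~G. Stone,
Composing functions to reduce image size,
Ars Combin. 31 (1991) 171--176.

\bibitem{MargolisPinVolkov2004}
S.~W. Margolis, J.-E. Pin, M.~V. Volkov,
Words guaranteeing minimum image,
Internat. J. Found. Comput. Sci. 15 (2004) 259--276.

\end{thebibliography}

\end{document}
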